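\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{a4wide}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\KK}{\operatorname{K}}
\newcommand{\KKK}{\operatorname{KK}}
\newcommand{\uV}{\underline{V}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cQ}{{\mathcal Q}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[The Dolbeault-Hilbert complex]
{A short proof of Lott's theorems on the Dolbeault-Hilbert complex}
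\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a compact complex space with isolated singularities, Lott found a
Hilbert complex that computes the cohomology of the structure sheaf and, in
the projective case, represents the Baum-Fulton-MacPherson class. We derive
both statements from H\"ormander's estimate on small balls and one long exact
sequence, without quoting the $L^2$-theory of singular spaces.
\end{abstract}

\maketitle

\section{Introduction} \label{intro}

Baum, Fulton and MacPherson \cite{BFM75,BFM79} attach a K-homology class
$[{\mathcal S}]_{BFM} \in \KK_0(X)$ to each coherent sheaf ${\mathcal S}$ on a
projective variety $X$. On a smooth variety, the Dolbeault complex both
represents $[{\mathcal O}_X]_{BFM}$ and computes $\HH^*(X;{\mathcal O}_X)$. On a
singular variety its $L^2$-version may do neither. For a nodal cubic, for
instance, the minimal closure of $\dbar$ has index one, while
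$\chi(X;{\mathcal O}_X) = 0$. Lott \cite{Lott} showed that when the singularities
are isolated, one can repair the complex by adding a finite dimensional space
at each singular point. The purpose of this paper is to give a simpler proof.

Throughout, $X$ is a reduced compact complex space of pure dimension $n \ge 1$
whose singular set $X_{sing}$ is finite, and $V$ is a holomorphic vector bundle
on $X$, with sheaf of sections $\uV$. We fix Hermitian metrics on
$X_{reg} = X - X_{sing}$ and on $V$. Near each point of $X$, they are assumed to
be restrictions of smooth Hermitian metrics under a local embedding of $X$
in some $\C^N$ and a local trivialization of $V$.

Let $\dbar_s$ be the $L^2$-closure of $\dbar$ on the smooth $V$-valued
$(0,*)$-forms with compact support in $X_{reg}$. Put $D = \dbar_s + \dbar_s^*$
and let $P$ be the orthogonal projection onto $\Ker(D)$. The forms that
locally on $X$ agree with elements of $\Dom(\dbar_s^{0,q})$ make up a sheaf
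$\cF^q$. The complex $(\cF, \dbar_s)$ resolves $\uV$ over $X_{reg}$. Writing
$\underline{\HH}^q(\cF)$ for its cohomology sheaves, we measure its failure to
resolve $\uV$ at the singular points by the vector spaces
\begin{equation} \label{defA}
A^0 = \big( \underline{\HH}^0(\cF)/\uV \big)(X), \qquad
A^q = \big( \underline{\HH}^q(\cF) \big)(X) \ \text{ for } q \neq 0.
\end{equation}
A form $\omega \in \Ker(\dbar_s^{0,q})$ determines an element
$\rho(\omega) \in A^q$, given by the classes of its germs. Lott's complex is
\begin{equation} \label{defT}
T^q = \Dom(\dbar_s^{0,q}) \oplus A^{q-1}, \qquad
d(\omega, a) = (\dbar_s \omega, \rho(P \omega)).
\end{equation}
We will see that each $A^q$ is finite dimensional and that $A^n = 0$, so that
$T$ is concentrated in degrees $0, \ldots, n$, as in \cite{Lott}.

\begin{theorem} \label{thmA}
For every $q$, there is an isomorphism $\HH^q(T,d) \cong \HH^q(X; \uV)$.
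\end{theorem}

Each $A^q$ is a sum of stalks at singular points. Give it any inner product
for which these stalks are orthogonal, and let $C(X)$ act on it by evaluation.

\begin{theorem} \label{thmB}
The operator $d + d^*$ defines an even spectral triple over $C(X)$, and so a class
$[\uV]_{an} \in \KK_0(X)$. If $X$ is projective then $[\uV]_{an} = [\uV]_{BFM}$.
\end{theorem}

Theorem \ref{thmA} is \cite[Theorems 1.4 and 4.11]{Lott}. For trivial $V$,
Theorem \ref{thmB} is \cite[Theorem 1.5]{Lott}.

The original argument draws on three substantial results about singular spaces:
the compactness theorem of {\O}vrelid-Ruppenthal \cite{OR}, Ruppenthal's
computation of $\underline{\HH}^*(\cF)$ \cite{R18}, and the Pardon-Stern
computation of $\HH^*(\dbar_s)$ \cite{PS}. It extends the first to bundles by a
parametrix with Atiyah-Patodi-Singer boundary conditions. It then builds a
fine resolution of $\uV$ from auxiliary choices, and a chain isomorphism
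between its global sections and $T$. Finally it identifies the class of $D$ with the
pushforward of the Dolbeault class of a desingularization, a result
also proved by Bei and Piazza \cite{BP}.

None of these results or constructions is assumed here. Compactness, for all $V$ at
once, comes from a Poincar\'e inequality on small balls. Instead of
enlarging $\cF$ to a resolution, we divide it by $\uV$, and the resulting long
exact sequence gives Theorem \ref{thmA}. The groups $A^*$ and $\HH^*(\dbar_s)$
never have to be computed. For Theorem \ref{thmB} it then suffices to know the
class of $D$ on $X_{reg}$.

Several of the ideas are borrowed. Passing to $(n,q)$-forms by duality, and
solving $\dbar$ for them near a singularity with the help of complete K\"ahler
metrics, is the method of Pardon and Stern \cite{PS}. The localization in
Section \ref{compact} is the usual decomposition principle for the essential
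spectrum \cite{DL}. For trivial $V$, the conclusion of that section is in
\cite{OR} and \cite[Theorem 5.2]{Bei}; the proof in \cite{OR} uses solution
operators with a gain of regularity and a comparison with twisted complexes on a
desingularization. Our exact sequence is an analog of the Leray sequence of a
desingularization; see \cite{R11} for related uses of nonexact
$L^2$-complexes of sheaves. The last step, which detects a K-homology class by
its restriction to $X_{reg}$ and its index, is Haskell's method \cite{Haskell}, and
we use it just as Lott does.

Section \ref{compact} contains all of the estimates. The exact sequence is
derived in Section \ref{sequence}. Theorems \ref{thmA} and \ref{thmB} are proved
in Sections \ref{complex} and \ref{class}, respectively.

\section{Small balls and compact resolvent} \label{compact}

The goal of this section is to show that $D$ has compact resolvent. Away from
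$X_{sing}$ we have Rellich's lemma, so the point is to prevent forms from
concentrating at a singular point.

Let $\cA$ be the algebra of continuous functions on $X$ that are smooth on
$X_{reg}$ and constant near each singular point. It is dense in $C(X)$ and has
partitions of unity. By the Leibniz rule, any $f \in \cA$ preserves the minimal and
maximal domains of $\dbar$ and of its formal adjoint, and the commutators
with $f$ are bundle maps with compact support in $X_{reg}$. The operator $D$,
like the corresponding operator of any Hilbert complex, is self-adjoint
\cite{BL}.

\begin{proposition} \label{resolvent}
The operator $D$ has compact resolvent.
\end{proposition}

Let $\dbar_w$ be the maximal extension of $\dbar$ on $V^*$-valued $(n,*)$-forms
on $X_{reg}$, and put $D_w = \dbar_w + \dbar_w^*$. Since $\dbar_s^*$ is the
maximal extension of the formal adjoint of $\dbar$, the conjugate-linear Hodge
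star takes $\dbar_s^*$ to $\pm \dbar_w$, and hence $D^2$ to $D_w^2$. So we must
show that $D_w^2$ has discrete spectrum in each degree $(n,q)$.

We use H\"ormander's estimate in the following standard form
\cite[Th\'eor\`eme 4.1]{Dem82}, \cite[Theorem VIII.6.1]{Dem}.

\smallskip
\noindent
{\em Let $Y$ be an $n$-dimensional complex manifold that admits a complete
K\"ahler metric. Let $\kappa$ be any K\"ahler form on $Y$ and let $\varphi$ be a
smooth function with $i \partial \dbar \varphi \ge c \kappa$, where $c > 0$. If
$f$ is a $\dbar$-closed $(n,q)$-form in $L^2(Y, e^{-\varphi})$, with $q \ge 1$,
then $f = \dbar v$ for some $v$ with}
\begin{equation} \label{hormander}
\int_Y |v|_\kappa^2 \, e^{-\varphi} \, \kappa^n \le
\frac{1}{c} \int_Y |f|_\kappa^2 \, e^{-\varphi} \, \kappa^n.
\end{equation}

At each singular point, fix a local embedding in $\C^N$ that sends the point to
the origin, and a trivialization of $V$. For small $\epsilon > 0$, let
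$U_\epsilon \subset X$ be the disjoint union of the resulting neighborhoods
$X \cap \{|z| < \epsilon\}$.

\begin{lemma} \label{poincare}
There is a constant $C$ with the following property, for all small $\epsilon$.
If $u \in \Dom(D_w)$ has degree $(n,q)$, with $q \ge 1$, and vanishes outside a
compact subset of $U_\epsilon$, then $\|u\| \le C \epsilon \|D_w u\|$.
\end{lemma}

\begin{proof}
On $Y = U_\epsilon - X_{sing}$, put $\kappa = i \partial \dbar |z|^2$ and
$\psi = \log \log (\epsilon^2/|z|^2)$. As $\log |z|^2$ is plurisubharmonic, we have
$- i \partial \dbar \psi \ge i \partial \psi \wedge \dbar \psi$. Thus
$\kappa - i \partial \dbar \psi$ is a K\"ahler metric for which the proper
function $\psi : Y \rightarrow {\mathbb R}$ has bounded gradient, so it is complete.

Apply (\ref{hormander}) with $\varphi = |z|^2/\epsilon^2$ and
$c = \epsilon^{-2}$. We have $0 \le \varphi \le 1$, and the given metrics on $Y$ and
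$V^*$ are equivalent to $\kappa$ and to the trivial metric, uniformly in
$\epsilon$. Hence, in the given norms, every closed $V^*$-valued $L^2$-form $f$ on $Y$ of
degree $(n,p)$, with $p \ge 1$, can be written as
\begin{equation} \label{solve}
f = \dbar v, \qquad \|v\| \le C \epsilon \|f\|,
\end{equation}
where $C$ is independent of $\epsilon$.

In $L^2(Y)$, write $u = a + b$ with $b$ closed and $a$ orthogonal to the closed
forms. Then $a$ is the solution of $\dbar a = \dbar u$ of least norm, so
$\|a\| \le C \epsilon \|\dbar_w u\|$. (If $q = n$ then $a = 0$.) Also
$b = \dbar v$ as in (\ref{solve}). Take $\chi \in \cA$, with values in $[0,1]$,
that is supported in $U_\epsilon$ and equals one near the support of $u$. Then
$\chi v \in \Dom(\dbar_w)$ and
\[
\|b\|^2 = \langle u, b \rangle = \langle u, \dbar_w (\chi v) \rangle =
\langle \dbar_w^* u, \chi v \rangle \le C \epsilon \|\dbar_w^* u\| \, \|b\|.
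\]
Therefore
$\|u\|^2 = \|a\|^2 + \|b\|^2 \le
C^2 \epsilon^2 \big( \|\dbar_w u\|^2 + \|\dbar_w^* u\|^2 \big) =
C^2 \epsilon^2 \|D_w u\|^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{resolvent}]
Suppose first that $q \ge 1$. Let $u_k$ be $(n,q)$-forms in the unit ball of
$\Dom(D_w)$, for the graph norm, that converge weakly to zero. By interior
ellipticity and Rellich's lemma, $u_k \rightarrow 0$ in $L^2$ on compact subsets of
$X_{reg}$. Take $\chi \in \cA$, with values in $[0,1]$, that is supported in
$U_\epsilon$ and equals one near $X_{sing}$. Lemma \ref{poincare}, applied to
$\chi u_k$, gives
\[
\|u_k\| \le \|(1-\chi) u_k\| + C \epsilon \big( 1 + \|[D_w, \chi] u_k\| \big).
\]
Both $1 - \chi$ and $[D_w,\chi]$ have compact support in $X_{reg}$, so
$\limsup_k \|u_k\| \le C \epsilon$. As $\epsilon$ is arbitrary,
$u_k \rightarrow 0$ in $L^2$. Thus in degree $(n,q)$ the inclusion
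$\Dom(D_w) \subset L^2$ is compact, and $D_w^2$ has discrete spectrum.

In degree $(n,0)$, the polar decomposition of $\dbar_w$ identifies $D_w^2$, on the
orthogonal complement of its kernel, with a direct summand of $D_w^2$ in degree
$(n,1)$. It remains to bound the kernel, which consists of the
$V^*$-valued holomorphic $n$-forms on $X_{reg}$ that are square integrable. Let
$\pi : M \rightarrow X$ be a Hironaka desingularization, biholomorphic over
$X_{reg}$. The $L^2$-norm of an $(n,0)$-form does not depend on the metric of the base,
and square integrable holomorphic forms extend across nowhere dense analytic subsets
of a manifold. So the kernel injects into
$\HH^0(M; \Omega^n_M \otimes \pi^* V^*)$, which is finite dimensional because $M$ is
compact.
\end{proof}

Let $\cH^q$ be the degree-$q$ part of $\Ker(D)$. By the proposition, it is
finite dimensional, and the Hodge decomposition holds: a $\dbar_s$-closed form
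$\omega$ is exact if and only if $P \omega = 0$. We identify $\cH^q$ with
$\HH^q(\dbar_s)$.

\section{Exact sequence} \label{sequence}

Here we relate $\cH^*$ to $\HH^*(X; \uV)$, and then check the assertions made
about $A^*$ in the introduction.

We first recall the elementary properties of $\cF$. Each $\cF^q$ is stable under
multiplication by $\cA$. Partitions of unity then show that it is fine, that
$\cF^q(X) = \Dom(\dbar_s^{0,q})$, and that it is the sheaf denoted by
$\underline{\Dom}(\dbar_{V,s}^{0,q})$ in \cite{Lott}. Over $X_{reg}$ it consists of
the $L^2_{loc}$-forms whose $\dbar$ is in $L^2_{loc}$, and there $\cF$ resolves $\uV$
by the Dolbeault lemma.

Definition (\ref{defA}) presupposes that $\uV \subset \cF^0$ at the singular
points too. To see this, let $\sigma$ be a local holomorphic section multiplied by a
cutoff in $\cA$. Take cutoffs $\chi_\epsilon \in \cA$ that vanish on $U_\epsilon$,
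equal one outside $U_{2\epsilon}$ and have $|d\chi_\epsilon| = O(\epsilon^{-1})$.
By Lelong's theorem, $U_{2\epsilon}$ has volume $O(\epsilon^{2n})$. So
$\chi_\epsilon \sigma \rightarrow \sigma$ in $L^2$ while
$\dbar(\chi_\epsilon \sigma)$ stays bounded. The graph of $\dbar_s$ is weakly closed,
and hence $\sigma \in \Dom(\dbar_s)$.

\begin{proposition} \label{les}
There is a long exact sequence
\begin{equation} \label{eqles}
\ldots \longrightarrow \cH^{q-1} \stackrel{\rho}{\longrightarrow} A^{q-1}
\longrightarrow \HH^q(X; \uV) \longrightarrow \cH^q
\stackrel{\rho}{\longrightarrow} A^q \longrightarrow \ldots
\end{equation}
\end{proposition}

\begin{proof}
Regard $\uV$ as a subcomplex of $\cF$ in degree zero, and take the
hypercohomology sequence of
\[
0 \longrightarrow \uV \longrightarrow \cF \longrightarrow \cQ \longrightarrow 0,
\qquad \cQ = \cF/\uV.
\]
Since $\cF$ is fine, ${\mathbb H}^q(X; \cF) = \HH^q(\dbar_s) = \cH^q$. The
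sheaves $\underline{\HH}^q(\cQ)$ are exactly those appearing in (\ref{defA}). They
are supported on a finite set, so $\HH^p(X; \underline{\HH}^q(\cQ)) = 0$ for
$p > 0$. In the spectral sequence
$\HH^p(X; \underline{\HH}^q(\cQ)) \Rightarrow {\mathbb H}^{p+q}(X; \cQ)$, the edge map
\[
{\mathbb H}^q(X; \cQ) \longrightarrow \big( \underline{\HH}^q(\cQ) \big)(X) = A^q
\]
is therefore an isomorphism. The edge map sends the class of a global cocycle to
the classes of its germs, so the map $\cH^q \rightarrow A^q$ in the sequence is $\rho$.
\end{proof}

\begin{lemma} \label{finite}
Each $A^q$ is finite dimensional, and $A^n = 0$.
\end{lemma}

\begin{proof}
In (\ref{eqles}), $A^q$ lies between $\cH^q$ and $\HH^{q+1}(X;\uV)$. Both are finite
dimensional, the latter by the Cartan-Serre theorem.

A germ of $\cF^n$ at a singular point is the germ of some
$\omega \in \Dom(\dbar_s^{0,n})$. The smooth $(0,n)$-forms with compact support in
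$X_{reg}$ are dense in $L^2$, so $P$ maps them onto the finite dimensional space
$\cH^n$. Choose such a form $\eta$ with $P\eta = P\omega$. Then $\omega - \eta$ is
closed for degree reasons and is killed by $P$, so it is exact. It has the same germ
as $\omega$. Hence $A^n = 0$.
\end{proof}

\section{Cohomology of the Hilbert complex} \label{complex}

We now read off Theorem \ref{thmA} from (\ref{eqles}).

\begin{proof}[Proof of Theorem \ref{thmA}]
The projection $P$ splits $(T,d)$ into two subcomplexes. The first consists of the
pairs $(\omega, 0)$ with $P\omega = 0$. Its differential is $\dbar_s$, and it is
acyclic by the Hodge decomposition. The second has terms $\cH^q \oplus A^{q-1}$ and
differential $(h,a) \mapsto (0, \rho(h))$. Thus
\[
\HH^q(T,d) \cong \Ker \big( \rho : \cH^q \rightarrow A^q \big) \oplus
\Coker \big( \rho : \cH^{q-1} \rightarrow A^{q-1} \big).
\]
By (\ref{eqles}), the vector space $\HH^q(X; \uV)$ is an extension of the same
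kernel by the same cokernel.
\end{proof}

\section{Comparison in K-homology} \label{class}

This section proves Theorem \ref{thmB}, by showing that the two classes have the
same restriction to $X_{reg}$ and the same index. For a locally compact space $Y$
we write $\KK_0(Y) = \KKK(C_0(Y); \C)$, and we identify topological with analytic
K-homology as in \cite{BD}. We need the exact sequence
\begin{equation} \label{pair}
\KK_0(X_{sing}) \longrightarrow \KK_0(X) \stackrel{r}{\longrightarrow}
\KK_0(X_{reg}),
\end{equation}
where $r$ restricts the action of $C(X)$ to $C_0(X_{reg})$, along with two standard facts.

\begin{enumerate}
\item[(a)] A holomorphic vector bundle $E$ on a complex manifold $Y$ has a
Dolbeault class $[Y,E] \in \KK_0(Y)$, defined by $\dbar + \dbar^*$ on compactly
supported $E$-valued $(0,*)$-forms. It is independent of the Hermitian metrics, which
need not be complete, and is compatible with restriction to open subsets. Any odd
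self-adjoint extension with compact resolvent represents it. See
\cite[Section 2]{BDT} and \cite[Sections 10.8 and 11.2]{HR}.

\item[(b)] On projective varieties, ${\mathcal S} \mapsto [{\mathcal S}]_{BFM}$ is
additive in exact sequences. For a morphism $f$ one has
$f_* [{\mathcal S}]_{BFM} = \sum_i (-1)^i [R^i f_* {\mathcal S}]_{BFM}$. For a vector
bundle $E$ on a smooth $Y$ one has $[\underline{E}]_{BFM} = [Y,E]$. See \cite{BFM79}.
By GAGA, we need not distinguish algebraic from analytic coherent sheaves.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thmB}]
On $L^2 \oplus \bigoplus_q A^{q-1}$, the operator $d + d^*$ differs from
$D \oplus 0$ by a bounded odd self-adjoint operator, since $P$ has finite rank. So it is
self-adjoint, its domain is preserved by $\cA$, and its commutators with $\cA$ are bounded.
Its resolvent is compact by Proposition \ref{resolvent} and Lemma \ref{finite}. Hence it
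defines a class $[\uV]_{an}$ \cite{BJ}, which is also the class of $D \oplus 0$.
As $C_0(X_{reg})$ acts by zero on $A^*$, fact (a) gives
\[
r [\uV]_{an} = [X_{reg}, V].
\]

Now let $X$ be projective. Both classes are sums over the connected components, so
we may take $X$ to be connected. Let $\pi : M \rightarrow X$ be a projective
desingularization that is an isomorphism over $X_{reg}$. The sheaves
$R^i \pi_* \pi^* \uV$ for $i > 0$, and the kernel and cokernel of
$\uV \rightarrow \pi_* \pi^* \uV$, are supported on $X_{sing}$; compare
\cite[p.~104]{BFM75}. Each is therefore a successive extension of structure sheaves of
singular points, and by (b) its class is killed by $r$. Using (b) and then (a), we get
\[
r [\uV]_{BFM} = r \pi_* [M, \pi^* V] = [X_{reg}, V].
\]

By (\ref{pair}), the difference $[\uV]_{an} - [\uV]_{BFM}$ is an integer combination
of classes of points. Since $X$ is path connected, it equals $m[x]$ for a single
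point $x$ and some $m \in \Z$. Push forward to a point. The first class gives the index
of $d + d^*$, which is the Euler characteristic of $(T,d)$. By (b), the second gives
$\chi(X; \uV)$. Theorem \ref{thmA} says that these are equal, so $m = 0$.
\end{proof}

\begin{remark}
Each of the three main steps depends on the singularities being isolated. In Section
\ref{compact}, this lets us cut off to small balls while keeping $d\chi$ away from
$X_{sing}$. In Section \ref{sequence}, it makes the spectral sequence degenerate. In
the present section, it makes the index injective on $\Ker(r)$. For a singular set of
positive dimension, the spaces $A^q$ in (\ref{eqles}) would have to be replaced by
${\mathbb H}^q(X; \cF/\uV)$.
\end{remark}

\end{document}
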